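\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[A short proof of the Olberding--Tartarone theorem]
{A short proof of the Olberding--Tartarone theorem on overrings of two-dimensional regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a two-dimensional regular local ring, and let $f$ be a regular parameter of $D$. Olberding and Tartarone proved that if $D$ is equicharacteristic or $f$ is a prime integer, then each integrally closed ring between $D$ and $D_f$ is locally cut out from $D_f$ by one valuation. We give a short elementary proof that needs neither hypothesis. The valuation is obtained from a single element of least degree that is not commensurable with $f$ in the local ring under consideration. The comaximality of exceptional prime ideals, and its geometric form for normalized modifications, follow directly.
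\end{abstract}

\maketitle

\section{Introduction}

In this article we give a short proof of the main theorem of Olberding and Tartarone in \cite{OT}. The theorem concerns the integrally closed rings $H$ between a two-dimensional regular local ring $(D,\m)$ and $D_f=D[1/f]$, where $f$ is a regular parameter, that is, $f\in\m\setminus\m^2$. Such a ring need not be Noetherian, and infinitely many valuations may be needed to cut it out from $D_f$. The theorem says that locally one valuation is enough.

This result belongs to the program of classifying the integrally closed overrings of two-dimensional Noetherian domains. The rings between $\mathbb Z[X]$ and $\mathbb Q[X]$ were treated by Loper and Tartarone \cite{LT}, and Chang and Peruginelli \cite{CP} have recently described the Noetherian ones by means of ultrametric balls. Heinzer, Loper, Olberding and Toeniskoetter study integrally closed local overrings of $D$ through connected sets of valuation rings in \cite{HLOT1}, and through intervals of monomial valuations in \cite{HLOT2}.

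One form of the theorem is geometric. A \emph{modification} of $\Spec(D)$ is a proper birational morphism $X\to\Spec(D)$. We write $\overline X$ for the normalization of $X$, and $\overline X_f$ for the open subset of $\overline X$ on which $f$ is invertible. Likewise, $\overline B$ denotes the integral closure of a domain $B$ in its quotient field.

\begin{thm}\label{main}
Let $(D,\m)$ be a two-dimensional regular local ring, and let $f$ be a regular parameter of $D$.
\begin{itemize}
\item[(1)] Let $X\to\Spec(D)$ be a modification, and let $U$ be an affine open subscheme of $\overline X$ containing $\overline X_f$. Then no point of $U$ lies on two irreducible components of the closed fiber of $\overline X\to\Spec(D)$.
\item[(2)] If $B$ is a $D$-subalgebra of $D_f$, then distinct height one prime ideals of $\overline B$ lying over $\m$ are comaximal.
\item[(3)] If $H$ is an integrally closed ring between $D$ and $D_f$ and $P$ is a prime ideal of $H$, then $H_P=V\cap(D_f)_P$ for some valuation overring $V$ of $H$.
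\end{itemize}
\end{thm}

Here $(D_f)_P$ is the localization of $D_f$ at the set $H\setminus P$. Statements (1)--(3) are the three conditions of \cite[Theorem 1.1]{OT} for $n=1$, except that we do not require $B$ to be finitely generated or $P$ to be maximal. They are proved in \cite[Theorem 1.2]{OT} under the assumption that $D$ is equicharacteristic, or that $D$ has mixed characteristic and $f$ is a prime integer. We do not need this assumption, so that, for example, ramified regular local rings are also covered. We deduce all three statements from the following one, in which the ring $A$ need not be related to $D_f$ in any way.

\begin{thm}\label{local}
Let $D$ and $f$ be as in Theorem~\ref{main}, and let $A$ be an integrally closed quasilocal overring of $D$. Then there is a valuation overring $V$ of $A$ that dominates $A$ and satisfies $V\cap D_f=A\cap D_f$.
\end{thm}

The proof in \cite{OT}, which is the only earlier proof we know, has four stages. Ultraproducts reduce the problem to finitely generated algebras. Prime divisors are then transferred to the completion. Cohen's structure theorem replaces $D$ by a localized polynomial ring over a DVR. Finally, the polynomial case is settled, along the lines of \cite{LT}, with MacLane's inductive and limit valuations \cite{Mac}.

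We use none of these steps. Instead we choose $\phi\in D$, of least order modulo $f$, such that no positive power of $\phi$ is associated in $A$ to a power of $f$. We then take a valuation ring $V$ that contains the same fractions $\phi^j/f^i$ as $A$ does. When an element of $D_f$ is expanded in powers of $\phi$, the terms have distinct values, and this forces $V\cap D_f\subseteq A$. Apart from basic properties of regular local rings, the only theorem this argument requires is Chevalley's on the existence of valuation rings.

The device of expanding in powers of an exceptional element of least degree is due to MacLane \cite[Theorem 8.1]{Mac}, and it also underlies \cite{LT} and \cite{OT}. For a given valuation on a polynomial ring, the choice of a polynomial of least degree whose value is not rational over the base value group appears, for instance, in Leloup \cite{Le}. Our contribution is to make this choice for the ring $A$, before any valuation has been selected, so that no sequence of key polynomials has to be built. Of the supporting lemmas, Lemma~\ref{valuation} uses the familiar compactness argument for spaces of valuation rings, and Lemma~\ref{expansion} is a truncated form of Weierstrass division.

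\section{Preliminaries}

In this section we fix terminology and state the standard facts that we use. An \emph{overring} of a domain is a ring between the domain and its quotient field. A field is regarded as a valuation ring.

\medskip

{\bf (2.1)} {\it Domination.} The maximal ideal of a quasilocal ring $A$ is denoted $\m_A$. A quasilocal ring $V$ \emph{dominates} $A$ if $A\subseteq V$ and $\m_A\subseteq\m_V$. In this case, an element of $A$ that is a unit in $V$ is a unit in $A$.

\medskip

{\bf (2.2)} {\it Existence of valuation rings.} Chevalley's theorem \cite[Theorem 10.2]{Mat} states that if $I$ is a proper ideal of a subring $B$ of a field $K$, then there is a valuation ring $V$ of $K$ with $B\subseteq V$ and $I\subseteq\m_V$.

We recall a well-known consequence. If $A$ is an integrally closed quasilocal domain with quotient field $K$ and $s\in K\setminus A$, then some valuation overring of $A$ dominates $A$ and omits $s$. Indeed, it suffices to see that $\m_A$ and $s^{-1}$ generate a proper ideal of $A[s^{-1}]$. Otherwise $1=a_0+a_1s^{-1}+\cdots+a_rs^{-r}$ with $a_0\in\m_A$ and all $a_i\in A$. Since $1-a_0$ is a unit, this would make $s$ integral over $A$.

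\medskip

{\bf (2.3)} {\it Degree.} Let $D$ and $f$ be as in Theorem~\ref{main}. Then $D$ is a UFD and $D/fD$ is a DVR \cite[Theorems 20.3, 14.2 and 11.2]{Mat}. Each nonzero $h\in D_f$ is uniquely of the form $h=f^ia$ with $i\in\mathbb Z$ and $a\in D\setminus fD$. We define $\deg h\geq0$ to be the value of the image of $a$ under the normalized valuation of $D/fD$. Thus multiplication by a power of $f$ does not change degrees, and the elements of degree $0$ are the products of a unit of $D$ and a power of $f$.

\setcounter{thm}{3}

\begin{definition}
Let $A$ be a domain with quotient field $K$, and let $0\neq f\in A$. An element $c\in K^\times$ is \emph{commensurable with $f$} if $c^N=uf^i$ for some $N\geq1$, some $i\in\mathbb Z$ and some unit $u$ of $A$. We denote the set of these elements by $G(A,f)$.
\end{definition}

The set $G(A,f)$ is a subgroup of $K^\times$ containing $f$ and the units of $A$. If a positive power of $c\in K^\times$ lies in $G(A,f)$, then so does $c$.

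\section{Valuation rings and commensurable elements}

In this section we construct the valuation ring of Theorem~\ref{local}. No assumption of regularity or dimension is needed for this. Throughout the section, $A$ is an integrally closed quasilocal domain, $f$ and $\phi$ are nonzero elements of $A$, and $G=G(A,f)$.

\begin{lem}\label{valuation}
There is a valuation overring $V$ of $A$ that dominates $A$ and has the following property: if $c\in G$, $j\geq0$ and $c\phi^j\in V$, then $c\phi^j\in A$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of fractions $\phi^j/f^i$, with $i\geq1$ and $j\geq0$, that are not in $A$. Let $B=A[t^{-1}:t\in\Sigma]$, and let $I$ be the ideal of $B$ generated by $\m_A$ and the elements $t^{-1}$, $t\in\Sigma$. We claim that $I$ is proper.

A relation expressing $1\in I$ would involve only a finite subset $\Sigma_0$ of $\Sigma$, which is nonempty since $1\notin\m_A$. Choose $s=\phi^j/f^i$ in $\Sigma_0$ with $j/i$ as large as possible. By (2.2), there is a valuation overring $W$ of $A$ that dominates $A$ and omits $s$. For any $t=\phi^l/f^k$ in $\Sigma_0$ we have
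\[
s^k=t^i\phi^{jk-li},\qquad jk-li\geq0,
\]
so $t\in W$ would imply $s\in W$. Hence $t^{-1}\in\m_W$ for all $t\in\Sigma_0$. The relation now gives $1\in\m_W$, and this contradiction proves the claim.

By Chevalley's theorem, $B$ has a valuation overring $V$ with $I\subseteq\m_V$. Then $V$ dominates $A$ and contains no element of $\Sigma$. Suppose that $c\in G$, $j\geq0$ and $c\phi^j\in V$. For some $N\geq1$, some $i\in\mathbb Z$ and some unit $u$ of $A$,
\[
(c\phi^j)^N=u\,\phi^{jN}/f^i.
\]
The fraction $\phi^{jN}/f^i$ is in $V$, so it is not in $\Sigma$, and therefore it is in $A$ (trivially so if $i\leq0$). Since $A$ is integrally closed, $c\phi^j\in A$.
\end{proof}

When $\phi$ is not commensurable with $f$, the same property holds for sums.

\begin{lem}\label{sums}
Let $V$ be as in Lemma~\ref{valuation}, and suppose that $\phi\notin G$. Let $J$ be a finite set of nonnegative integers, and let $c_j\in G$ for $j\in J$. If $\sum_{j\in J}c_j\phi^j$ is in $V$, then it is in $A$.
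\end{lem}

\begin{proof}
Suppose that two terms $c_j\phi^j$ and $c_k\phi^k$, with $j>k$, have the same value under the valuation of $V$. Then $z=(c_j/c_k)\phi^{j-k}$ is a unit of $V$. By Lemma~\ref{valuation}, $z\in A$, and so by (2.1), $z$ is a unit of $A$. Hence $\phi^{j-k}=zc_k/c_j\in G$, contrary to $\phi\notin G$.

Thus the terms have distinct values, and the value of the sum is the least of them. If the sum is in $V$, then every term is in $V$, and hence in $A$ by Lemma~\ref{valuation}.
\end{proof}

\section{Two-dimensional regular local rings}

In this section we prove the two theorems of the introduction. Until the final corollary, $D$ and $f$ are as in Theorem~\ref{main}. We first show how to expand an element of $D_f$ in powers of a given element.

\begin{lem}\label{expansion}
Let $\phi\in D\setminus fD$ have degree $n\geq1$, and let $k\geq0$. Every $h\in f^{-k}D$ can be written as
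\[
h=d+\sum_{j\in J}c_j\phi^j,
\]
where $d\in D$, $J$ is a finite (possibly empty) set of nonnegative integers, and each $c_j$ is a nonzero element of $f^{-k}D$ of degree less than $n$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, take $d=h$. Let $k\geq1$ and $h=a/f^k$ with $a\in D$. By induction we may assume that $a\notin fD$. Write $\deg a=qn+r$ with $0\leq r<n$. Since $D/fD$ is a DVR, there is $b\in D\setminus fD$ of degree $r$ with $a\equiv b\phi^q \pmod{fD}$. Then $h-(b/f^k)\phi^q$ lies in $f^{-(k-1)}D$, so it has an expansion $d+\sum_{j\in J}c_j\phi^j$ of the stated kind with all $c_j\in f^{-(k-1)}D$. Put $c_q=0$ if $q\notin J$. We obtain an expansion of $h$ on replacing $c_q$ by
\[
c_q+b/f^k=(b+f^kc_q)/f^k.
\]
The numerator on the right is congruent to $b$ modulo $fD$, so this new coefficient is nonzero and has degree $r<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
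Let $G=G(A,f)$. It suffices to find a valuation overring $V$ of $A$ that dominates $A$ and satisfies $V\cap D_f\subseteq A$. If every nonzero element of $D_f$ lies in $G$, then Lemma~\ref{valuation}, applied with $\phi=1$, provides such a ring.

Otherwise, choose a nonzero $\phi\in D_f\setminus G$ of least degree. After multiplying by a power of $f$, we may assume that $\phi\in D\setminus fD$. By (2.3), the elements of degree $0$ lie in $G$, so $\deg\phi\geq1$. Let $V$ be the ring given by Lemma~\ref{valuation} for this $\phi$, and let $h\in V\cap D_f$. Write $h=d+\sum_{j\in J}c_j\phi^j$ as in Lemma~\ref{expansion}. Each $c_j$ has smaller degree than $\phi$, and so lies in $G$. Since $d\in D\subseteq A$, we have $h-d\in V$. Lemma~\ref{sums} now gives $h-d\in A$, and hence $h\in A$.
\end{proof}

We turn to the consequences for the rings between $D$ and $D_f$.

\begin{cor}\label{intermediate}
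Let $H$ be an integrally closed ring between $D$ and $D_f$.
\begin{itemize}
\item[(a)] For each prime ideal $P$ of $H$, there is a valuation overring $V$ of $H$ that dominates $H_P$ and satisfies $H_P=V\cap(D_f)_P$.
\item[(b)] Distinct minimal prime ideals of $\m H$ are comaximal.
\end{itemize}
\end{cor}

\begin{proof}
(a) Apply Theorem~\ref{local} to $A=H_P$. Clearly $H_P\subseteq V\cap(D_f)_P$. If $x\in V\cap(D_f)_P$, choose $s\in H\setminus P$ with $sx\in D_f$. Then $sx\in V\cap D_f\subseteq H_P$, so $x\in H_P$.

(b) We may assume that $H\neq D$. Then $H$ contains an element $a/f^k$ with $k\geq1$ and $a\in D\setminus fD$, so $(f,a)D\subseteq fH$. Since $D/fD$ is a DVR, $(f,a)D$ contains a power of $\m$. Therefore $\m H$ and $fH$ have the same radical, and it suffices to show that a prime ideal $P$ of $H$ containing $f$ contains only one minimal prime ideal of $fH$.

Let $V$ be as in (a). If $x\in fV\cap H_P$, then $x/f\in V\cap(D_f)_P=H_P$. Thus $fH_P=fV\cap H_P$, and so
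\[
\sqrt{fH_P}=\sqrt{fV}\cap H_P.
\]
As $V$ dominates $H_P$, the ideal $fV$ is proper, and a proper ideal of a valuation ring has prime radical. Hence $\sqrt{fH_P}$ is prime, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (3) is contained in Corollary~\ref{intermediate}(a).

For (2), note that $\overline B\subseteq D_f$ because $D_f$ is integrally closed. A height one prime ideal of $\overline B$ lying over $\m$ is minimal over the nonzero ideal $\m\overline B$, so Corollary~\ref{intermediate}(b) applies.

For (1), write $U=\Spec(H)$, where $H$ is an integrally closed overring of $D$. We claim that $H\subseteq D_f$. The morphism $\overline X\to\Spec(D)$ is the composite of an integral morphism and a proper one, so it is closed. Since it is also dominant, it is surjective. Let $\p$ be a height one prime ideal of $D$ with $f\notin\p$, and let $x\in\overline X$ lie over $\p$. The local ring $\mathcal O_{\overline X,x}$ is an overring of the DVR $D_\p$ that dominates it, and so it equals $D_\p$. As $x\in\overline X_f\subseteq U$, we obtain $H\subseteq D_\p$. Since $D$ is a UFD, the intersection of these rings $D_\p$ is $D_f$, which proves the claim.

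The irreducible components of the closed fiber that meet $U$ correspond bijectively, by intersection with $U$, to the irreducible components of $\Spec(H/\m H)$. The latter are pairwise disjoint by Corollary~\ref{intermediate}(b), and (1) follows.
\end{proof}

The case of polynomial rings, on which the original proof rests, can now be recovered as a corollary. It is due to Loper and Tartarone \cite{LT} for $R=\mathbb Z$, and to Olberding and Tartarone \cite[Section 7]{OT} in general.

\begin{cor}
Let $R$ be a Dedekind domain with quotient field $F$, let $H$ be an integrally closed ring between $R[X]$ and $F[X]$, and let $P$ be a prime ideal of $H$. Then $H_P=V\cap F[X]_P$ for some valuation overring $V$ of $H$.
\end{cor}

\begin{proof}
The ring $H_P$ is an overring of the regular local ring $D=R[X]_{P\cap R[X]}$. If $\dim D\leq1$, then $H_P$ is a valuation ring, and we take $V=H_P$. Otherwise $\dim D=2$ and $\p=P\cap R$ is nonzero. A uniformizer $f$ of $R_\p$ is then a regular parameter of $D$, and $F[X]\subseteq D_f$. Theorem~\ref{local} gives a valuation overring $V$ of $H_P$ with $V\cap F[X]\subseteq H_P$. We conclude by clearing denominators as in Corollary~\ref{intermediate}(a).
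\end{proof}

\end{document}
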